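\documentclass{amsart}
\usepackage{amssymb, amsmath, amscd}

\newtheorem{mainthm}{Theorem}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{expl}[thm]{Example}

\newcommand{\lra}{\longrightarrow}
\newcommand{\co}{\colon}
\newcommand{\id}{\textup{id}}
\newcommand{\map}{\textup{map}}
\newcommand{\emb}{\textup{emb}}
\newcommand{\pre}{\textup{pre}}
\newcommand{\act}{\textup{act}}
\newcommand{\gr}{\textup{gr}}
\newcommand{\Lk}{\textup{Lk}}
\newcommand{\Alg}{\textup{Alg}}
\newcommand{\Ass}{\textup{Ass}}
\newcommand{\config}{\mathsf{con}}
\newcommand{\ent}{\mathsf{ent}}
\newcommand{\fin}{\mathsf{Fin}}
\newcommand{\boxfin}{\mathsf{Boxfin}}
\newcommand{\sH}{\mathcal H}
\newcommand{\sP}{\mathcal P}
\newcommand{\sQ}{\mathcal Q}
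\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\uli}{\underline}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Box products of configuration categories beyond manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} Boavida de Brito and Weiss expressed the configuration category of a product of manifolds as a box product, and asked when the box product models the Boardman-Vogt tensor product of operads. We extend their formula to a class of spaces containing all locally finite polyhedra, show that it can fail for compact metric spaces, and answer their question with a necessary and sufficient condition on homology.
\end{abstract}
\maketitle

The configuration category $\config(M)$ of a space $M$ is an $\infty$-category over $\fin$, the category of finite sets. An object over $S$ is an injective map $S\to M$. A morphism is a motion during which particles are allowed to collide, provided that they stay together afterwards. For manifolds the construction goes back to Andrade \cite{Andrade} and was developed by Boavida de Brito and Weiss \cite{BWlong}. It makes sense for every Hausdorff space (definition~\ref{defn-con}).

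In \cite{BWprod}, Boavida de Brito and Weiss introduced a box product $\boxtimes$ of categories over $\fin$ and showed that $\config(M)\boxtimes\config(N)\simeq\config(M\times N)$ for topological manifolds $M$ and $N$. Their argument relies on Euclidean neighborhoods of configurations. Here we replace the manifolds, first by singular spaces and then by operads.

Call a space \emph{locally compressible} if it has a basis of open sets $U$ admitting a homotopy $h_t\co U\to U$ such that $h_1=\id$, the map $h_0$ is constant, and $h_t$ is injective for $t>0$. Examples are topological manifolds with or without boundary, locally finite polyhedra, real and complex algebraic varieties, Banach manifolds and Hilbert cube manifolds.

\begin{mainthm}\label{thm:spaces}
For locally compressible Hausdorff spaces $M$ and $N$, the natural map
\[ \config(M)\boxtimes\config(N)\lra\config(M\times N) \]
is an equivalence over $\fin$. It is not an equivalence when $M$ is the Hawaiian earring and $N=\RR$.
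\end{mainthm}

There are other product formulas for configurations. Dwyer, Hess and Knudsen \cite{DHK} obtain one for the operadic right modules associated with parallelized manifolds. Wiltshire-Gordon \cite{WG} decomposes the individual configuration spaces of a product in terms of graphical configuration spaces of the factors. Neither is concerned with the configuration category of a singular space.

An operad $P$ is \emph{reduced} if $P(0)$ and $P(1)$ are contractible. Such an operad also has a configuration category $j^*P$, and for the little disks operad $j^*E_m\simeq\config(\RR^m)$. The paper \cite{BWprod} closes by asking for conditions under which $j^*P\boxtimes j^*Q$ is naturally equivalent to $j^*(P\otimes Q)$, where $\otimes$ is the derived Boardman-Vogt tensor product. Two cases are settled there: that of two little disks operads, using the additivity theorem \cite{Dunn}, \cite{FieVo}, \cite{HA}, and that where one operad is $E_0$. We show first that a comparison map always exists and has a universal property.

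\begin{mainthm}\label{thm:universal}
For reduced operads $P$ and $Q$ there is a natural map
\[ \mu\co j^*P\boxtimes j^*Q\lra j^*(P\otimes Q) \]
over $\fin$ which, for every reduced operad $R$, induces an equivalence
\[ \map(P\otimes Q,R)\lra\map_\fin(j^*P\boxtimes j^*Q,\,j^*R). \]
\end{mainthm}

The map $\mu$ is usually not an equivalence, and we determine exactly when it is. For a field $k$ and $1\le m\le\infty$, say that $P$ is a \emph{homology $E_m$ over $k$} if $H_*(P;k)\cong H_*(E_m;k)$ as operads in graded vector spaces. For $m=\infty$ this means that all the spaces $P(n)$ are $k$-acyclic.

\begin{mainthm}\label{thm:operads}
Let $P$ and $Q$ be reduced operads. If one of them is $E_0$, then $\mu$ is an equivalence. Otherwise the following are equivalent.
\begin{enumerate}
\item The map $\mu$ is an equivalence.
\item There is a reduced operad $R$ with $j^*P\boxtimes j^*Q\simeq j^*R$ over $\fin$.
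\item For each prime field $k$, either one of $P$, $Q$ is a homology $E_\infty$ over $k$, or there are finite $m,n\ge1$ such that $P$ is a homology $E_m$ and $Q$ is a homology $E_n$ over $k$.
\end{enumerate}
\end{mainthm}

So, acyclic operads aside, the product formula characterizes the little disks operads up to homology. The proofs do not use the product theorem of \cite{BWprod} or the additivity theorem. They do use two results of \cite{BWlong}, on property beta and on the full faithfulness of $j^*$.

\section{Partitions}\label{sec-partitions}
From now on \emph{category} means $\infty$-category and \emph{operad} means $\infty$-operad, and colimits are homotopy colimits. We write $|X|$ for the classifying space of $X$. If $X$ is a category over $B$, then $X_b$ is the fiber over $b$ and $X_U$ is the part over $U\subset B$. Categories over $\fin$ correspond to the fiberwise complete Segal spaces of \cite{BWprod}, the space over a simplex $[n]\to\fin$ being its space of lifts. Equivalences correspond to degreewise weak equivalences.

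Let $L_B$ be the left adjoint to the inclusion of the conservative functors $X\to B$ into all categories over $B$. It is called $(\Lambda K)^\infty$ in \cite{BWprod}. Let $\boxfin$ be the category of diagrams of surjections $R\leftarrow S\to T$ in $\fin$ such that $S\to R\times T$ is injective. For $X$ and $Y$ over $\fin$, the definitions of \cite{BWprod} read
\[ X\boxtimes^\pre Y=(X\times Y)\times_{\fin\times\fin}\boxfin, \qquad X\boxtimes Y=L_\fin(X\boxtimes^\pre Y). \]
The pullback is formed using $R$ and $T$, and it maps to $\fin$ using $S$. Our first aim is to replace $L_\fin$ by localizations over finite posets.

A \emph{sieve} in a poset is a downward closed subset and a \emph{cosieve} is an upward closed one. A morphism in a category over a poset is \emph{vertical} if it covers an identity.

\begin{lem}\label{lem-poset} Let $X$ be a category over a finite poset $B$.
\begin{itemize}
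\item[(i)] $L_BX$ is the localization of $X$ at the vertical morphisms. Its formation commutes with restriction to sieves and cosieves. In particular $(L_BX)_b\simeq|X_b|$.
\item[(ii)] If $B=\{a<b\}$, then the space of morphisms of $L_BX$ over $a<b$ is $\colim_{x\in X_b}|(X_{/x})_a|$.
\item[(iii)] Suppose that $|(X_{/x})_a|\to|(X_{/x'})_a|$ is an equivalence for all vertical $x\to x'$ and all $a\in B$. Then $|(X_{/x})_a|\to((L_BX)_{/x})_a$ is an equivalence for all $x$ and $a$.
\end{itemize}
\end{lem}

\begin{proof} (i) The localization is the pushout of $X\leftarrow\coprod_bX_b\to\coprod_b|X_b|$. The inclusion of a sieve or cosieve is a right or left fibration, so pullback along it preserves colimits of categories \cite{AF}. Hence the localization commutes with these restrictions. Its fibers are therefore the groupoids $|X_b|$, so it is conservative over $B$ and agrees with $L_BX$.

(ii) A category over $\{a<b\}$ amounts to its two fibers and the functor $\map(-,-)$ from $X_a^{\textup{op}}\times X_b$ to spaces. By the universal property of $L_B$, the corresponding functor for $L_BX$ is the left Kan extension to $|X_a|\times|X_b|$. The two functors have the same colimit, and this is the assertion.

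(iii) The hypothesis is property beta. The conclusion is proved in \cite[\S8]{BWlong} and restated in \cite[Theorem 3.3]{BWprod}.
\end{proof}

Let $\Pi_S$ be the lattice of partitions of a finite set $S$, where $\pi\le\rho$ means that $\pi$ is finer than $\rho$. Its least and greatest elements are $\hat0$ and $\hat1$. It is contravariant in $S$ by pullback of equivalence relations, and a surjection $S\to S'$ identifies $\Pi_{S'}$ with a cosieve in $\Pi_S$. The Grothendieck construction $\tilde\Pi$ has objects $(S,\pi)$. Its morphisms $(S,\pi)\to(T,\rho)$ are the maps $S\to T$ which descend to $S/\pi\to T/\rho$.

\begin{defn} A category over $\fin$ \emph{has restrictions} if injections admit cartesian lifts. A \emph{partition system} is a contravariant functor $S\mapsto X[S]$ from $\fin$ to categories, with a natural map $X[S]\to\Pi_S$, such that $X[S']\to X[S]_{\Pi_{S'}}$ is an equivalence for every surjection $S\to S'$.
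\end{defn}

Let $X$ have restrictions. Form $\tilde X=\tilde\Pi\times_\fin X$ using the functor $(S,\pi)\mapsto S/\pi$. The projection $\tilde X\to\fin$ which remembers $S$ is a cartesian fibration, because $S/f^*\rho\to T/\rho$ is injective for every $f\co S\to T$. Its fibers $X[S]=\Pi_S\times_\fin X$ form a partition system. Note that $X[S]_\pi=X_{S/\pi}$.

\begin{lem}\label{lem-systems} Every partition system arises in this way from a category $X$ with restrictions, namely the part of its Grothendieck construction $\tilde X$ over the objects $(S,\hat0)$. The subcategory $X\subset\tilde X$ is reflective.
\end{lem}

\begin{proof} Injections pull $\hat0$ back to $\hat0$, so $X$ has restrictions. An object $x$ over $(S,\pi)$ has a cartesian morphism $x\to\bar x$ over $S\to S/\pi$, with $\bar x$ in $X$. For $y\in X_T$, a morphism $x\to y$ can only cover a map $S\to T$ which factors through $S/\pi$. Since $X[S/\pi]\to X[S]$ is fully faithful, $\map(\bar x,y)\to\map(x,y)$ is an equivalence. So $x\mapsto\bar x$ is a reflection. Now let $y$ lie over any $(T,\rho)$. As $y\to\bar y$ is cartesian, a morphism $x\to y$ is the same as a morphism $\bar x\to\bar y$ together with a map $S\to T$ covering $S/\pi\to T/\rho$. Thus $\tilde X\to\tilde\Pi\times_\fin X$ is fully faithful. It is essentially surjective by pullback along the maps $S\to S/\pi$.
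\end{proof}

\begin{prop}\label{prop-box} If $X$ and $Y$ have restrictions, then so does $X\boxtimes Y$, and naturally in $S$
\[ (X\boxtimes Y)[S]\simeq L_{\Pi_S}\big(X[S]\times Y[S]\big). \]
Here $X[S]\times Y[S]$ maps to $\Pi_S$ by the meet $(\pi,\rho)\mapsto\pi\wedge\rho$.
\end{prop}

\begin{proof} An object of $\boxfin$ is a set $S$ with two partitions whose meet is $\hat0$. Therefore $W=X\boxtimes^\pre Y$ is the category belonging to the partition system $W[S]=X[S]\times Y[S]$. By lemma~\ref{lem-poset}(i), $Z[S]=L_{\Pi_S}W[S]$ is again a partition system. The corresponding category $Z$ is conservative over $\fin$ since its fibers are groupoids.

View $\tilde W$ and $\tilde Z$ as categories over $\fin$ by way of $S/\pi$. The reflections $\tilde W\to W$ and $\tilde Z\to Z$ are localizations. So is $\tilde W\to\tilde Z$, being a fiberwise localization of a cartesian fibration \cite[Proposition 2.1.4]{Hinich}. In all three cases the inverted morphisms cover bijections. Hence $L_\fin$ takes these three functors to equivalences. It follows that it does the same to $W\to Z$, and so $Z\simeq L_\fin W$.
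\end{proof}

\section{Compression}\label{sec-spaces}
A \emph{stratification} of a space $T$ by a finite poset $B$ is a map $T\to B$ under which sieves have open preimages. For monotone $\beta\co[n]\to B$, let $\Lk_\beta(T)$ be the space of maps $\Delta^n\to T$ which send each point $(t_0,\dots,t_n)$ to the stratum $\beta(i)$, where $i$ is least with $t_i>0$. These generalized homotopy links (compare \cite{DW}) form a simplicial space $\Lk^B(T)$ over the nerve of $B$.

Passage from a simplicial space to its associated category preserves colimits and finite products. It also commutes with restriction to sieves and cosieves of $B$, since both operations preserve colimits and the claim is clear for a simplex. We may therefore apply $L_B$ and lemma~\ref{lem-poset}(i) to simplicial spaces. Put $\ent(T)=L_B\Lk^B(T)$. Its fibers are the homotopy types of the strata.

\begin{defn}\label{defn-con} For a Hausdorff space $M$, stratify $M^S$ by $\Pi_S$, sending $x\co S\to M$ to the partition of $S$ into the fibers of $x$. Then $S\mapsto\ent(M^S)$ is a partition system. The corresponding category over $\fin$ is $\config(M)$.
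\end{defn}

The fiber of $\config(M)$ over $S$ is the configuration space $\emb(S,M)$. For a manifold $M$, the category $\ent(M^S)$ is the usual category of reverse exit paths \cite[\S A.6]{HA}, and we have the particle model of \cite[\S3]{BWlong}. Haya Enriquez \cite{Haya} presents the manifold case in this way, by a Grothendieck construction.

The space $(M\times N)^S=M^S\times N^S$ has a product stratification by $A=\Pi_S\times\Pi_S$. It refines the stratification by $B=\Pi_S$ along the meet $A\to B$. We have $\Lk^A(M^S\times N^S)=\Lk^B(M^S)\times\Lk^B(N^S)$, and localization preserves finite products. By proposition~\ref{prop-box}, the maps
\begin{equation}\label{eqn-compare}
L_B\Lk^A((M\times N)^S)\lra L_B\Lk^B((M\times N)^S)
\end{equation}
therefore define a functor $\config(M)\boxtimes\config(N)\to\config(M\times N)$. This is the map in theorem~\ref{thm:spaces}.

Ayala, Francis and Rozenblyum proved that refinements of conically smooth stratified spaces induce localizations of exit path categories \cite[Theorem 3.3.12]{AFR}. See \cite{HPT} for a sheaf-theoretic approach without conicality. We need a statement of this kind for homotopy links.

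\begin{lem}\label{lem-descent} If $\mathcal U$ is a basis for the topology of a stratified space $T$, then $\colim_{U\in\mathcal U}\Lk_\beta(U)\to\Lk_\beta(T)$ is an equivalence for every $\beta\co[n]\to B$.
\end{lem}

\begin{proof} Let $v$ be the last vertex of $\Delta^n$, and let $O_U\subset\Lk_\beta(T)$ be the open set of all $\sigma$ with $\sigma(v)\in U$. The homotheties $t\mapsto(1-s)v+st$ for $0<s\le1$ do not change the least index of a nonzero coordinate. Precomposition with them preserves $O_U$ and $\Lk_\beta(U)$, and moves any compact subset of $O_U$ into $\Lk_\beta(U)$. So $\Lk_\beta(U)\to O_U$ is a weak equivalence. For each $\sigma$, the poset of those $U\in\mathcal U$ with $\sigma\in O_U$ is codirected, hence weakly contractible. This is the hypothesis under which the Seifert-van Kampen theorem \cite[Theorem A.3.1]{HA} gives $\colim_UO_U\simeq\Lk_\beta(T)$.
\end{proof}

An open subset $U$ of a stratified space is \emph{compressible} if there is a homotopy $h_t\co U\to U$ with $h_1=\id$ and $h_0$ constant, such that $h_t$ preserves strata for $t>0$.

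\begin{prop}\label{prop-refine} Let $T$ be stratified by $A$, with a basis of compressible open sets. For every monotone map $A\to B$ of finite posets, $L_B\Lk^A(T)\to L_B\Lk^B(T)$ is an equivalence.
\end{prop}

\begin{proof} We use induction on the cardinality of $B$, the empty case being trivial. By lemma~\ref{lem-descent}, and because $L_B$ is a left adjoint, we may assume that $T$ itself is compressible. Let $x$ be the value of $h_0$, and let $a\in A$ and $b\in B$ be its strata. The open set $T_{\le a}$ contains $h_t(y)$ for every $y$ and small $t$, so $T=T_{\le a}$.

Given $\sigma\in\Lk_\beta(T)$ and a monotone map $\epsilon\co[n]\to[1]$, consider
\[ t\mapsto h_{s(t)}(\sigma(t)),\qquad s(t)=\sum_{\epsilon(i)=0}t_i\,. \]
This map belongs to $\Lk_{\beta'}(T)$, where $\beta'(i)=\beta(i)$ if $\epsilon(i)=0$ and $\beta'(i)=a$ otherwise. The formula defines a simplicial homotopy from the identity of $\Lk^A(T)$ to the constant map at $x$. This induces a natural transformation $\eta$ from the identity of $L_B\Lk^A(T)$ to the constant functor at $x$. The component $\eta_x$ is vertical and so invertible. By naturality, composition with $\eta_x$ is a nullhomotopic self-map of $\map(y,x)$ for each $y$. Hence $x$ is terminal. The same argument shows that $x$ is terminal in $L_B\Lk^B(T)$.

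A conservative category over $B$ with a terminal object over $b$ is obtained from its part over $B_{<b}$ by adjoining a terminal object. So it is enough to show that our functor is an equivalence over $B_{<b}$. By lemma~\ref{lem-poset}(i), this is the inductive hypothesis for the open subset $T_{<b}$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:spaces}] Let $M$ and $N$ be locally compressible Hausdorff spaces. A point of $M^S$ has arbitrarily small neighborhoods $\prod_sU_s$ in which the $U_s$ are pairwise equal or disjoint and admit homotopies as in the definition of local compressibility. Apply these homotopies coordinatewise, using the same one for equal factors. For $t>0$ this preserves all equalities and inequalities between coordinates. So $M^S$ has a basis of compressible open sets, and so do $N^S$ and $M^S\times N^S$. By proposition~\ref{prop-refine}, the map~(\ref{eqn-compare}) is an equivalence.

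Now let $M$ be the Hawaiian earring, the union of circles $C_1,C_2,\dots$ through a point $o$ with diameters tending to zero. Let $F\subset M^2$ be the complement of the diagonal $\delta$, and let $G$ be the space of paths in $M^2$ which meet $\delta$ exactly at their endpoint. Put $D=|\ent(M^2)|$. This is the double mapping cylinder of $F\leftarrow G\to\delta$. Indeed, linear homotopies in the simplices show that the degeneracy operators $\Lk_\beta\to\Lk_{\beta'}$ are homotopy equivalences.

The space $\emb(\uli2,M\times\RR)$ is the union of the open sets $F\times\RR^2$ and $M^2\times\emb(\uli2,\RR)$. By proposition~\ref{prop-box}, the fiber of $\config(M)\boxtimes\config(\RR)$ over $\uli2$ has a matching decomposition, with $D$ in place of $M^2$. On homology relative to the first piece, the comparison map is the sum of two copies of $H_*(D,F)\to H_*(M^2,F)$. We show that this is not injective in degree $1$.

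Let $\gamma$ be the loop which runs once through each of $C_2,C_3,\dots$, and choose $c\in C_1\smallsetminus\{o\}$. The diagonal loop $(\gamma,\gamma)$ is homologous in $M^2$ to $(\gamma,c)+(c,\gamma)$, so it vanishes in $H_1(M^2,F)$. The cokernel of $H_1(G)\to H_1(\delta)$ injects into $H_1(D,F)$. It is therefore enough to prove that the image in $\delta\cong M$ of any loop in $G$ has winding number zero around $C_n$ for all large $n$.

A loop in $G$ is a map $\ell\co S^1\times[0,1]\to M^2$ with $\ell^{-1}(\delta)=S^1\times\{1\}$. For large $n$, the compact set $\ell(S^1\times\{0\})\subset F$ misses $C_n\times C_n$. Fix such an $n$, identify $(C_n,o)$ with $(\RR/\ZZ,0)$, and let $r\co M\to C_n$ collapse the other circles. Consider the covering space
\[ \Omega=\{(x,y,d)\in M^2\times\RR\mid d\equiv r(x)-r(y)\bmod\ZZ\} \]
of $M^2$. Map $[0,1]^2$ to $\Omega$ by $(s,t)\mapsto(s,t,s-t)$. Define $u\co\Omega\to\RR/\ZZ$ to be
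\[ \frac{\min(s,t)}{1-|s-t|} \]
on the image of the open square, and zero elsewhere. The fraction is continuous away from the corners $(0,1)$ and $(1,0)$, and is an integer on the rest of the boundary. So $u$ is continuous away from the two points $(o,o,\pm1)$. Moreover $u(x,x,0)=r(x)$. Lift $\ell$ to $\Omega$ so that $d=0$ on $S^1\times\{1\}$. The lift avoids $(o,o,\pm1)$, and its composite with $u$ is zero on $S^1\times\{0\}$. This composite is a nullhomotopy of the loop in $C_n$ whose degree is the winding number in question.
\end{proof}

\section{The operad generated by a box product}\label{sec-universal}
For an operad $O$ in the sense of \cite{HA}, let $O^\act\to\fin$ be its category of active morphisms. If $P$ is reduced, then $P^\act$ has finite sets as objects, and the space of morphisms over $f\co S\to T$ is $\prod_{t\in T}P(f^{-1}(t))$. Put
\[ j^*P=(P^\act)_{/\uli1}\,. \]
Its fiber over $S$ is $P(S)$. In \cite{BWlong} and \cite{BWprod}, $j^*P$ is defined by evaluating the dendroidal space of $P$ on the trees given by strings $S_0\to\dots\to S_n\to\uli1$. The comparison of Hinich and Moerdijk \cite{HM} identifies such a value with the space of lifts of the string to $P^\act$, so the two definitions agree. We shall use the following results.
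\begin{itemize}
\item[(A)] The functor $j^*$ from reduced operads to categories over $\fin$ is fully faithful \cite[\S7]{BWlong}, \cite[Theorem 6.1]{BWprod}.
\item[(B)] Let $\Delta^1_{\mathbb F}$ be the category whose objects are strings $S_0\to\dots\to S_n=\uli1$. A morphism is a simplicial operator together with a levelwise injective transformation whose naturality squares are pullbacks. Restriction along the functor taking a string to its tree is an equivalence from dendroidal Segal spaces to Segal presheaves on $\Delta^1_{\mathbb F}$ \cite[Theorem 1.1]{CHH}.
\item[(C)] Reduced operads are closed under $\otimes$. For a color $c$ of a unital operad $O$ there is a reduced operad $O_c\to O$, universal among reduced operads mapping to $O$ with color $c$. The space $O_c(n)$ is the fiber of $O(c,\dots,c\,;c)\to O(c\,;c)^n$ over the identities \cite[\S1, \S2.2]{SY}.
\item[(D)] The functor $O\mapsto O^\act$ has a left adjoint $\Phi$, which treats a category over $\fin$ as a preoperad with no marked edges. We have $\Phi(X\times Y)\simeq\Phi X\otimes\Phi Y$, where $X\times Y$ maps to $\fin$ by the product of sets. This is an instance of the description of $\otimes$ by products of preoperads \cite[\S2.2.5]{HA}.
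\end{itemize}

\begin{defn}\label{defn-operadic} A conservative category $Z$ over $\fin$ with restrictions is \emph{operadic} if $Z_\emptyset$ and $Z_{\uli1}$ are contractible and, for each $f\co S\to T$ and $z\in Z_T$, restriction of the source gives an equivalence
\[ \{\text{morphisms } z'\to z\text{ over }f\}\lra\prod_{t\in T}Z_{f^{-1}(t)}\,. \]
\end{defn}

It suffices to check this for surjective $f$, by factoring through the image. In an operadic category the object over $\uli1$ is terminal and every morphism over an injection is cartesian. A functor between operadic categories over $\fin$ is an equivalence if it is one on fibers.

The category $j^*P$ is operadic, since $(P^\act)_{/T}\simeq\prod_{t\in T}(P^\act)_{/\uli1}$. Write $\sP[S]$ for $(j^*P)[S]$. An object of $\sP[S]$ is a partition $\pi$ with a point of $P(S/\pi)$, and there is a terminal object over $\hat1$. For $x$ over $\pi$, the same product decomposition shows that restriction to the blocks of $\pi$ is an equivalence
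\begin{equation}\label{eqn-slice}
\sP[S]_{/x}\lra\prod_{C\in\pi}\sP[C].
\end{equation}

\begin{lem}\label{lem-image} Every operadic category $Z$ is equivalent to $j^*R$ for a reduced operad $R$.
\end{lem}

\begin{proof} For a string $\sigma$ of maps of finite sets, let $\hat Z(\sigma)$ be its space of lifts to $Z$. The functor $\textup{Fun}([n],Z)\to\textup{Fun}([n],\fin)$ has cartesian lifts of levelwise injective transformations, formed levelwise and hence compatible with simplicial operators. Its fibers are the groupoids $\hat Z(\sigma)$. We obtain a right fibration over $\Delta^1_{\mathbb F}$, that is, a presheaf $\hat Z$.

Its value on the string $\uli1$ is contractible and its value on the corolla $S\to\uli1$ is $Z_S$. By definition~\ref{defn-operadic} and induction on the length, its value on any string is the product of its values on the corollas at the vertices. This is the Segal condition. By (B), $\hat Z$ comes from an operad $R$, which is reduced. Finally, deleting the last term gives equivalences $\hat Z(S_0\to\dots\to S_n\to\uli1)\to\hat Z(S_0\to\dots\to S_n)$, natural for simplicial operators. These identify $j^*R$ with $Z$.
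\end{proof}

\begin{lem}\label{lem-groupoid} Let $P$ be reduced, and let $O$ be a unital operad whose underlying category is a groupoid. Then the map $\Phi(j^*P)\to P$ induces an equivalence $\map(P,O)\to\map_\fin(j^*P,O^\act)$.
\end{lem}

\begin{proof} Both sides map to the space of colors of $O$, the second by evaluation at the terminal object $\top$. Consider the fibers over $c$. The first is $\map(P,O_c)$ by (C). A lift of a functor $g\co j^*P\to O^\act$ to $(O^\act)_{/c}$ is the same as a morphism $g(\top)\to c$, and any such morphism is invertible. So the second fiber is $\map_\fin(j^*P,(O^\act)_{/c})$.

The category $(O^\act)_{/c}$ is operadic, because slices of $O^\act$ decompose as products and unary operations are invertible. Its fiber over $\uli n$ consists of colors $c_1,\dots,c_n$ and a point of $O(c_1,\dots,c_n;c)$. Such a point determines equivalences $c_i\simeq c$, so this fiber is $O_c(n)$. Hence $j^*O_c\simeq(O^\act)_{/c}$, and the lemma follows from (A).
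\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:universal}] Put $X=j^*P$ and $Y=j^*Q$, and let $R$ be reduced. For any operad $O$, the internal mapping operad $\Alg_O(R)$ is unital and its underlying category is a groupoid. Indeed, nullary operations and morphisms in it are natural transformations, and both properties can be checked objectwise in $R$. Applying lemma~\ref{lem-groupoid} with targets $\Alg_Q(R)$ and $\Alg_{\Phi X}(R)$, and then (D), we obtain
\begin{align*}
\map(P\otimes Q,R)&\simeq\map(\Phi X\otimes Q,R)\simeq\map(\Phi X\otimes\Phi Y,R)\\
&\simeq\map_\fin(X\times Y,R^\act)\simeq\map_\fin(X\times Y,j^*R).
\end{align*}
The last step holds because $X\times Y$ has a terminal object over $\uli1$ and $R(1)$ is contractible.

Let $V$ be the category of triples $(x,y,K)$ with $x\in X_S$, $y\in Y_T$ and $K\subset S\times T$. A morphism is a morphism of $X\times Y$ which carries one subset into the other. Map $V$ to $\fin$ using $K$.

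The full subcategory where $K$ surjects onto $S$ and $T$ is $X\boxtimes^\pre Y$. It is coreflective, by restricting $x$ and $y$ to the images of $K$, and the counit covers identities. So $L_\fin V\simeq X\boxtimes Y$.

The full subcategory where $K=S\times T$ is $X\times Y$. It is reflective, and the unit covers injections. A functor $V\to j^*R$ over $\fin$ is therefore a relative right Kan extension from $X\times Y$ precisely if it takes the unit morphisms to cartesian morphisms. This always holds, and the cartesian lifts needed to form such extensions always exist. By the dual of \cite[Proposition 4.3.2.15]{HTT}, restriction is an equivalence $\map_\fin(V,j^*R)\to\map_\fin(X\times Y,j^*R)$.

Altogether $\map(P\otimes Q,R)\simeq\map_\fin(X\boxtimes Y,j^*R)$, naturally in $P$, $Q$ and $R$. Take $R=P\otimes Q$ and let $\mu$ correspond to the identity.
\end{proof}

\begin{cor}\label{cor-operadic} The map $\mu$ is an equivalence if and only if $j^*P\boxtimes j^*Q$ is operadic.
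\end{cor}

\begin{proof} By theorem~\ref{thm:universal}, (A) and lemma~\ref{lem-image}, the map $\mu$ is the reflection of its source into the operadic categories.
\end{proof}

\section{Homology recognizes the little disks}\label{sec-homology}
In this section chains and homology have coefficients in a fixed field $k$. A functor $\phi\co X\to Y$ over a finite poset $A$ is a \emph{filtered equivalence} if $|X_U|\to|Y_U|$ is a homology isomorphism for every sieve $U\subset A$. Put $\gr_aX=C_*(|X_{\le a}|,|X_{<a}|)$.

If $a$ is maximal in a sieve $U$, then $\gr_aX$ is the relative chain complex of $X_U$ and $X_{U\smallsetminus\{a\}}$, by excision. So $\phi$ is a filtered equivalence if and only if each $\gr_a\phi$ is a quasi-isomorphism. By the K\"unneth theorem, a product of filtered equivalences is a filtered equivalence over the product poset. We also have
\begin{equation}\label{eqn-gr}
\gr_aX\simeq\colim_{x\in X_a}\,\gr_a(X_{/x}).
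\end{equation}
To see this, note that $|X_U|\simeq\colim_{x\in X}|(X_{/x})_U|$ for every $U$. Applied to $X_{\le a}$, this gives (\ref{eqn-gr}) with the colimit taken over $X_{\le a}$. The functor $x\mapsto\gr_a(X_{/x})$ vanishes outside the cosieve $X_a$. It is therefore left Kan extended from $X_a$, which gives the formula.

Let $P$ be a reduced operad other than $E_0$. Equivalently, all the spaces $P(n)$ are nonempty. Write $\sH=H_*(P)$ and $V=\tilde H_*(P(2))$. For $n\ge2$, let $P\langle n\rangle$ be the classifying space of the part of $\sP[\uli n]$ where $1$ and $2$ lie in different blocks. Restriction to $\uli2$ gives a map $P\langle n\rangle\to P(2)$. It has a section, induced by any retraction $\uli n\to\uli2$.

\begin{prop}\label{prop-coherent} The following are equivalent.
\begin{itemize}
\item[(a)] The map $P\langle n\rangle\to P(2)$ is a homology isomorphism for all $n\ge2$.
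\item[(b)] For every decomposition $S=\coprod_iS_i$, the restriction $\sP[S]\to\prod_i\sP[S_i]$ is a filtered equivalence over $\prod_i\Pi_{S_i}$.
\item[(c)] For every nonempty $S$, the partial compositions at the elements of $S$ give an isomorphism
\[ \bigoplus_{s\in S}\sH(S)\otimes V\lra\ker\big(\sH(S\sqcup\{*\})\to\sH(S)\big). \]
\item[(d)] $P$ is a homology $E_m$ over $k$ for some $1\le m\le\infty$.
\end{itemize}
If \textup{(d)} holds with $m=1$, then $\pi_0P$ is the associative operad $\Ass$.
\end{prop}

Condition (c) is a homological version of one instance of Lurie's coherence condition for operads \cite[\S3.3.1]{HA}.

\begin{proof} \emph{Equivalence of} (a), (b) \emph{and} (c). Suppose that (b) holds for sets with fewer than $n$ elements. Let $S$ have $n$ elements and be decomposed into at least two nonempty parts. Write $\phi\co X\to Y$ for the restriction functor, and $A=\prod_i\Pi_{S_i}$.

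We claim that $\gr_a\phi$ is a quasi-isomorphism unless $a$ is the least or the greatest element of $A$. View $a$ as a partition of $S$ and put $Y'=\prod_{C\in a}\sP[C]$, a category over $A_{\le a}$. For $y\in Y_a$, the restriction $Y_{/y}\to Y'$ is an equivalence by (\ref{eqn-slice}). For $x\in X_a$ lying over $\pi\in\Pi_S$, the restriction $X_{/x}\to Y'$ is the product of the functors
\[ \sP[B]\lra\prod_i\sP[B\cap S_i],\qquad B\in\pi. \]
Since $a$ is not the greatest element, $\pi\ne\hat1$. So each $B$ has fewer than $n$ elements and $X_{/x}\to Y'$ is a filtered equivalence. These maps to $Y'$ are natural in $x$ and $y$. Formula~(\ref{eqn-gr}) now identifies $\gr_a\phi$ with
\[ C_*(|X_a|)\otimes\gr_aY'\lra C_*(|Y_a|)\otimes\gr_aY'. \]
The functor $X_a\to Y_a$ is the part over the least element of the restriction functor for the set $S/a=\coprod_iS_i/a$. This set has fewer than $n$ elements because $a$ is not the least element. So $X_a\to Y_a$ is a homology isomorphism, and the claim follows.

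By the claim, the relative homology of $|X_U|\to|Y_U|$ is the same for all nonempty proper sieves $U$. For $U=A$ it vanishes, as $X$ and $Y$ have terminal objects. If all $S_i$ are singletons, then $A$ is a point and $\phi$ is a filtered equivalence; this covers $n\le2$. Otherwise $\phi$ is a filtered equivalence if and only if it is a homology isomorphism over any one nonempty proper sieve. We make two choices of sieve.

First, number the elements of $S$ so that $1,2\in S_1$, and let $U$ be the sieve where $1$ and $2$ are separated. Then $|X_U|=P\langle n\rangle$ and $|Y_U|\simeq P\langle|S_1|\rangle$. The latter maps to $P(2)$ by a homology isomorphism, by (b) for $S_1$ decomposed into $\{1,2\}$ and singletons. So $\phi$ is a filtered equivalence if and only if (a) holds for $n$. This condition does not depend on the decomposition.

Second, take $S=S'\sqcup\{*\}$ and let $U$ consist of the least element. Then $|Y_U|=P(S')$, and $|X_U|$ is the homotopy pushout of the top and left arrows in the square
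\begin{equation}\label{eqn-square}
\begin{CD}
\coprod_{s\in S'}P(S')\times P(2) @>{\circ_s}>> P(S'\sqcup\{*\})\\
@VVV @VVV\\
\coprod_{s\in S'}P(S') @>>> P(S').
\end{CD}
\end{equation}
Both vertical maps have sections. So $|X_U|\to|Y_U|$ is a homology isomorphism if and only if the map between their kernels in homology is bijective. This is (c) for $S'$. Since (c) is trivial for a singleton, induction on $n$ shows that (a), (b) and (c) are equivalent.

\smallskip
(d) \emph{implies} (c). Condition (c) depends only on the operad $\sH$, and is clear for $E_\infty$. For $E_m$ with $m$ finite, the square~(\ref{eqn-square}) is homotopy cocartesian. Indeed, its fibers over a configuration of disks express $\RR^m$ as the union of the disks and their complement, glued along spheres.

\smallskip
(c) \emph{implies} (d). If $V=0$, then (c) shows that every $P(n)$ is acyclic. Assume $V\ne0$. Write $g\mapsto\bar g$ for the action of the transposition on $P(2)$. Consider three maps $P(2)\times P(2)\to P(3)$, listed with their restrictions to $\{1,2\}$, $\{1,3\}$ and $\{2,3\}$:
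\begin{equation}\label{eqn-table}
\begin{aligned}
\alpha(g,h)&=g(h(1,2),3)&&\longmapsto\ (h,g,g),\\
\beta(g,h)&=g(h(1,3),2)&&\longmapsto\ (g,h,\bar g),\\
\gamma(g,h)&=g(1,h(2,3))&&\longmapsto\ (g,g,h).
\end{aligned}
\end{equation}
Let $v\in V$ and $h\in\sH(2)$ be homogeneous. The class $\alpha(v\otimes h)$ vanishes in $\sH(\{1,2\})$. By (c) it has the form $\beta(\xi)+\gamma(\xi')$ with $\xi,\xi'\in\sH(2)\otimes V$.

Project to the first two coordinates in (\ref{eqn-table}). Then $\alpha$ becomes the flip and $\beta$ the identity, while $\gamma$ becomes independent of its second variable and so kills $\xi'$. This determines $\xi$. Projection to the first and third coordinates determines $\xi'$ in the same way. The result is that $v$ acts as a derivation:
\begin{equation}\label{eqn-der}
\alpha(v\otimes h)=(-1)^{|v||h|}\big(\beta(h\otimes v)+\gamma(h\otimes v)\big).
\end{equation}

Let $w\in V$ also be homogeneous and put $\varepsilon=(-1)^{|v||w|}$. Apply (\ref{eqn-der}) to $w\otimes v$ and interchange the inputs $2$ and $3$. This gives
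\[ \beta(w\otimes v)=\varepsilon\big(\alpha(v\otimes w)+\gamma(v\otimes\bar w)\big). \]
Substituting into (\ref{eqn-der}) with $h=w$, we find $\gamma(v\otimes\bar w+\varepsilon\,w\otimes v)=0$. As $\gamma$ is injective in homology, $v\otimes\bar w=-\varepsilon\,w\otimes v$. So any two homogeneous elements of $V$ are proportional. Thus $V$ is spanned by one element $v$, say of degree $m-1$, and $\bar v=(-1)^mv$. By (c) and induction, $\sH(n)$ has dimension $n!$ and $\sH$ is generated by operations of arity at most $2$.

Suppose $m\ge2$. Then (c) shows that all $P(n)$ are connected, so the class of a point in $P(2)$ is a commutative, associative and unital product. The bracket $v$ is killed by inserting the unit. Equation~(\ref{eqn-der}) gives the Leibniz rule when $h$ is the product, and the Jacobi identity when $h=v$. By Cohen's theorem \cite{Cohen}, \cite{Sinha}, these relations and the symmetry of $v$ present $H_*(E_m)$, which has dimension $n!$ in arity $n$. (The signs match because our calculation applies to $E_m$ as well.) So there is a surjection $H_*(E_m)\to\sH$, and it is bijective by dimension.

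Suppose $m=1$. Then $P(2)$ has two components $p$ and $p'$, and we can take $v=p-p'$. With $h=p$, equation~(\ref{eqn-der}) is a relation between elements of the basis $\pi_0P(3)$ of $H_0(P(3))$:
\[ \alpha(p,p)-\alpha(p',p)=\beta(p,p)-\beta(p,p')+\gamma(p,p)-\gamma(p,p'). \]
Each of the six terms must coincide with another one. By (\ref{eqn-table}), only $\alpha(p',p)$ and $\beta(p,p')$ restrict to $p'$ on $\{1,3\}$. So these two coincide, and restriction to $\{2,3\}$ gives $\bar p=p'$. Then only $\alpha(p,p)$ and $\gamma(p,p)$ restrict to $(p,p,p)$. So they coincide, which says that $p$ is associative. We obtain a map $\Ass\to\pi_0P$. The induced map $H_*(E_1)\to\sH$ is surjective, hence bijective by dimension, and it follows that $\Ass\cong\pi_0P$.
\end{proof}

\section{Property beta and joins}\label{sec-beta}
Let $P$ and $Q$ be reduced operads other than $E_0$. Put $W=j^*P\boxtimes^\pre j^*Q$ and $Z=j^*P\boxtimes j^*Q$, so that
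\[ W[S]=\sP[S]\times\sQ[S],\qquad Z[S]=L_{\Pi_S}W[S]. \]
Let $\pi,\rho\in\Pi_S$ have meet $\kappa$. An object of $\prod_{C\in\pi}\sP[C]\times\prod_{D\in\rho}\sQ[D]$ determines partitions $\pi'\le\pi$ and $\rho'\le\rho$. Let $J_{\pi,\rho}=J_{\pi,\rho}(P,Q)$ be the classifying space of the full subcategory where $\pi'\wedge\rho'=\hat0$. For $w\in W[S]$ over $(\pi,\rho)$, the equivalence~(\ref{eqn-slice}) gives
\[ |(W[S]_{/w})_{\hat0}|\simeq J_{\pi,\rho}\,, \]
naturally in $w\in P(S/\pi)\times Q(S/\rho)$. Restriction to the blocks of $\kappa$ gives a map
\[ \theta_{\pi,\rho}\co J_{\pi,\rho}\lra J_{\kappa,\kappa}\simeq\prod_{B\in\kappa}Z_B\,. \]

\begin{lem}\label{lem-beta} If all the maps $\theta_{\pi,\rho}$ are equivalences, then $Z$ is operadic.
\end{lem}

\begin{proof} Let $w\in W[S]_\kappa$ and $\sigma\le\kappa$. The hypothesis for the set $S/\sigma$ says that restriction is an equivalence $|(W[S]_{/w})_\sigma|\to\prod_{B\in\kappa}Z_{B/\sigma}$. These maps commute with vertical morphisms $w\to w'$, so lemma~\ref{lem-poset}(iii) applies to $W[S]$. It shows that $(Z[S]_{/w})_{\hat0}\to\prod_{B\in\kappa}Z_B$ is an equivalence. Every object of $Z[S]_\kappa$ comes from some $w$, so this is the condition of definition~\ref{defn-operadic} for $S\to S/\kappa$. The spaces $Z_\emptyset$ and $Z_{\uli1}$ are clearly contractible.
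\end{proof}

The spaces $J_{\pi,\rho}$ behave like joins. The next lemma is in the spirit of the connectivity estimates for $\otimes$ due to Schlank and Yanovski \cite{SY}.

\begin{lem}\label{lem-join} Write $J=J_{\pi,\rho}$.
\begin{itemize}
\item[(i)] If all $P(n)$ are $k$-acyclic, then so is $J(P,Q)$. The space $J(E_\infty,Q)$ is contractible.
\item[(ii)] The map $J(P,Q)\to J(\pi_0P,Q)$ induces an equivalence of fundamental groupoids. It is an equivalence if all components of all $P(n)$ are $\ZZ$-acyclic.
\item[(iii)] For $P=Q=\Ass$, the map $\theta_{\pi,\rho}$ is an equivalence.
\end{itemize}
\end{lem}

\begin{proof} We write objects of the category defining $J$ as pairs $(x,y)$, and $\top$ for the terminal object in either variable. The space $J$ is the realization of the simplicial space $J_\bullet$ of strings in this category. By (\ref{eqn-slice}), each $J_n$ is a disjoint union, indexed by chains of pairs of partitions, of products of spaces $P(r)$ and $Q(s)$.

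(i) For $P=E_\infty$ we have $\sP[C]=\Pi_C$, and the natural zigzag $(x,y)\leftarrow(\hat0,y)\to(\hat0,\top)$ is a contraction. If all $P(n)$ are $k$-acyclic, then $J_\bullet(P,Q)\to J_\bullet(E_\infty,Q)$ is a $k$-homology isomorphism in each degree.

(ii) Put $J'=J(\pi_0P,Q)$. The map $J_n\to J'_n$ is a disjoint union of projections $G\times H\to H$, where $G$ is a component of a product of spaces $P(r)$. The map from a fiber $G$ to $J$ is nullhomotopic. Indeed, by passing to a vertex of the string it is homotopic to a map $g\mapsto(x(g),y)$ with $y$ fixed. Since all $Q(s)$ are nonempty, there is a morphism $y'\to y$ with $y'$ over $\hat0$. Then
\[ (x(g),y)\leftarrow(x(g),y')\to(\top,y') \]
is a nullhomotopy.

Pullback of local systems of sets along $J_n\to J_n'$ is fully faithful, since the fibers are connected. By what we have just shown, its image contains all local systems pulled back from $J$. Taking the limit over $n$, we see that $J$ and $J'$ have equivalent categories of local systems of sets, and so equivalent fundamental groupoids. If the spaces $G$ are acyclic, then $J_n\to J'_n$, and hence $J\to J'$, is also an isomorphism on homology with all local coefficients. So $J\to J'$ is an equivalence.

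(iii) For $\Ass$, the category $\sP[C]$ is the poset of ordered partitions of $C$, which is the face poset of the braid arrangement in $\RR^C$. Consider the arrangement in $\RR^S\times\RR^S$ formed by the hyperplanes $x_s=x_t$ for $s,t$ in a block of $\pi$, and $y_s=y_t$ for $s,t$ in a block of $\rho$. Then $J_{\pi,\rho}$ is the classifying space of the poset of those faces which lie in the open set $\prod_{B\in\kappa}\emb(B,\RR^2)$. Give the poset the topology whose open sets are the sieves. The open set maps to the poset, and the preimages of principal sieves are open stars, which are convex. So this map is a weak equivalence by McCord's theorem \cite{McCord}. The same holds for $J_{\kappa,\kappa}$, with the same open set, and $\theta_{\pi,\rho}$ commutes with the two maps.
\end{proof}

\begin{lem}\label{lem-necessary} If $Z$ is operadic, then for all $i,j\ge2$ the map of joins
\begin{equation}\label{eqn-join}
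P\langle i\rangle*Q\langle j\rangle\lra P(2)*Q(2)
\end{equation}
is a homology isomorphism with coefficients in any field $k$.
\end{lem}

\begin{proof} Suppose not, and choose a counterexample $(i,j)$ with $i+j$ minimal. Let $S$ have $i+j-2$ elements, two of which are $1$ and $2$. Let $\kappa$ be the partition whose only nontrivial block is $\{1,2\}$. Then $\{\hat0,\kappa\}$ is a sieve in $\Pi_S$. By lemma~\ref{lem-poset}(i) and (ii), the space of morphisms of $Z[S]$ over $\hat0<\kappa$ is
\[ \colim_{w\in W[S]_\kappa}|(W[S]_{/w})_{\hat0}|\,. \]
As $Z$ is operadic, this maps by an equivalence to $Z[S]_\kappa\times Z_{\{1,2\}}$, the colimit of the constant functor with value $Z_{\{1,2\}}$. Let $N(w)$ be the mapping cone of the map on $k$-chains induced by $|(W[S]_{/w})_{\hat0}|\to Z_{\{1,2\}}$. It follows that $\colim_wN(w)\simeq0$.

Let $w$ lie over $(\pi,\rho)$, and let $C\in\pi$ and $D\in\rho$ be the blocks containing $1$ and $2$. Then $C\cap D=\{1,2\}$. The condition defining $J_{\pi,\rho}$ says only that $1$ and $2$ are separated in $\sP[C]$ or in $\sQ[D]$. All the categories $\sP[-]$ and $\sQ[-]$ have contractible classifying spaces, so
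\[ J_{\pi,\rho}\simeq P\langle|C|\rangle*Q\langle|D|\rangle, \]
and $\theta_{\pi,\rho}$ is the map (\ref{eqn-join}) for $(|C|,|D|)$. By minimality of $i+j$, the complex $N(w)$ is acyclic unless $C\cup D=S$.

Suppose that $C\cup D=S$. Then all other blocks of $\pi$ and $\rho$ are singletons, because $\pi\wedge\rho=\kappa$. Neither $C$ nor $D$ can be enlarged without enlarging $C\cap D$. So $(\pi,\rho)$ is maximal among the pairs with meet $\kappa$. Consequently $N$ vanishes outside a cosieve of $W[S]_\kappa$ which is a disjoint union of spaces $P(S/\pi)\times Q(S/\rho)$. On each of them it is constant, say with value $N_{\pi,\rho}$. Hence
\[ \colim_wN(w)\simeq\bigoplus_{(\pi,\rho)}C_*\big(P(S/\pi)\times Q(S/\rho)\big)\otimes N_{\pi,\rho}\,. \]
A summand with $|C|=i$ and $|D|=j$ occurs, and it has nonzero homology. This is a contradiction.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:operads}] If $P=E_0$, then $\sP[S]$ is a point lying over $\hat1$. Proposition~\ref{prop-box} gives $j^*P\boxtimes j^*Q\simeq j^*Q$, and corollary~\ref{cor-operadic} applies. Now assume that neither operad is $E_0$. By lemma~\ref{lem-image} and corollary~\ref{cor-operadic}, both (1) and (2) say that $Z$ is operadic.

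Suppose that $Z$ is operadic, and fix $k$. The map $P\langle i\rangle\to P(2)$ has a section, so $\tilde H_*(P\langle i\rangle)=V_P\oplus K_i^P$, where $V_P=\tilde H_*(P(2))$ and $K_i^P$ is the kernel. Use the same notation for $Q$. The reduced homology of a join is the shifted tensor product of the reduced homologies. So lemma~\ref{lem-necessary} says that, for all $i$ and $j$,
\[ K_i^P\otimes V_Q=0,\qquad V_P\otimes K_j^Q=0,\qquad K_i^P\otimes K_j^Q=0. \]
If some $K_i^P$ is nonzero, then $V_Q$ and all $K_j^Q$ vanish. By proposition~\ref{prop-coherent}, $Q$ is then a homology $E_\infty$ over $k$. The same holds with the roles exchanged. If all $K_i^P$ and $K_j^Q$ vanish, then both operads satisfy condition (d) of that proposition. This proves (3).

Conversely, assume (3). We show that each $\theta=\theta_{\pi,\rho}$ is an equivalence, which suffices by lemma~\ref{lem-beta}. Let $k$ be a prime field. If one operad is a homology $E_\infty$ over $k$, then the source and target of $\theta$ are $k$-acyclic by lemma~\ref{lem-join}(i). Otherwise both operads satisfy condition (b) of proposition~\ref{prop-coherent}. Then
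\[ \prod_{C\in\pi}\sP[C]\times\prod_{D\in\rho}\sQ[D]\lra\prod_{B\in\kappa}\sP[B]\times\sQ[B] \]
is a product of filtered equivalences, and $\theta$ is its restriction over a sieve. In either case $\theta$ is a $k$-homology isomorphism. As $k$ was any prime field, $\theta$ is an integral homology isomorphism.

If one of the operads has connected spaces in all arities, then the source and target of $\theta$ are simply connected by lemma~\ref{lem-join}(i) and (ii). So $\theta$ is an equivalence. If neither does, then (3) forces both to be a homology $E_1$ over every prime field. Their components are then $\ZZ$-acyclic, and $\pi_0P\cong\Ass\cong\pi_0Q$ by proposition~\ref{prop-coherent}. Two applications of lemma~\ref{lem-join}(ii) reduce us to $P=Q=\Ass$, and lemma~\ref{lem-join}(iii) finishes the proof.
\end{proof}

\section{Examples and a remaining question}
When the conditions of theorem~\ref{thm:operads} hold, proposition~\ref{prop-box} gives a formula for the tensor product in every arity:
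\[ (P\otimes Q)(S)\simeq\big|(\sP[S]\times\sQ[S])_{\hat0}\big|\,. \]
In arity $2$ it reduces to the join $P(2)*Q(2)$, in agreement with \cite[Proposition 4.8]{FieVo}. Note also that theorem~\ref{thm:spaces} for Euclidean spaces, combined with theorem~\ref{thm:universal} and the full faithfulness of $j^*$, yields the additivity theorem $E_m\otimes E_n\simeq E_{m+n}$.

\begin{expl} Let $P$ be the aritywise rationalization of $E_m$, where $3\le m<\infty$. It is a homology $E_\infty$ over every finite prime field and a homology $E_m$ over $\mathbb Q$. So, for $Q\ne E_0$, the map $\mu$ is an equivalence exactly when $Q$ is a homology $E_n$ over $\mathbb Q$ for some $1\le n\le\infty$.
\end{expl}

\begin{expl} Let $P$ be the aritywise product $\Ass\times\Ass$ and let $Q=\Ass$. Since $P(2)$ has four points, condition (3) fails. So $j^*P\boxtimes j^*Q$ is not the configuration category of any reduced operad.
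\end{expl}

For operads, theorem~\ref{thm:operads} is a complete criterion. For spaces, theorem~\ref{thm:spaces} gives a sufficient condition and shows that some condition is needed, but it does not characterize the spaces for which the product formula holds. The Hawaiian earring is not locally contractible, and we do not know whether the formula holds for all compact absolute neighborhood retracts.

\end{document}
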